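\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cen}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\lara}[1]{\langle{#1}\rangle}
\newcommand{\paug}[2]{\varepsilon_{#1}(#2)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZt}{\tilde{\mathbb{Z}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Torsion units and Frobenius kernels]
{A short proof of Hertweck's theorem on torsion units and Frobenius kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S34, 16U60; Secondary 20C05}
\keywords{integral group ring, torsion unit, Frobenius group, permutation lattice}

\begin{abstract}
Let $G$ be a Frobenius group with kernel $K$, and let $\ZZt$ be the ring of
rational numbers with denominator prime to $|G|$. Hertweck proved that a
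torsion unit of $\ZZt G$ with trivial image in $\ZZt[G/K]$ is conjugate, in
the units of $\ZZt G$, to an element of $K$. We derive this directly from
Weiss's theorem on permutation lattices and ordinary character theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Zassenhaus conjectured that, for a finite group $G$, the torsion units of
$\ZZ G$ become conjugate to elements of $\pm G$ in $\QQ G$. Weiss established
this for nilpotent groups \cite{Wei:88,Wei:91}. Sehgal
\cite[Problem~35]{Seh:93} then asked whether it holds, for arbitrary $G$, for
the units that are trivial modulo a nilpotent normal subgroup. Eisele and
Margolis \cite{EiMa:18} have shown that both the conjecture and this special
case are false. A survey of the subject is given in \cite{MaRi:survey}.

Frobenius kernels are nilpotent by Thompson's theorem \cite{Th:59}, and for
them Hertweck \cite{He:12} answered Sehgal's question positively, in the
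following strong form. We write $\ZZt$ for the ring of rational numbers with
denominator prime to $|G|$, and $\ZZ_p$ for the $p$-adic integers. Conjugacy
in a ring means conjugacy by a unit of that ring.

\begin{theorem*}
Let $K$ be the kernel of a Frobenius group $G$, and let $w$ be a torsion unit
of $\ZZt G$ whose image in $\ZZt[G/K]$ is $1$. Then $w$ is conjugate in
$\ZZt G$ to an element of $K$.
\end{theorem*}

The proof in \cite{He:12} begins with units of prime power order. That case
rests on the study of indecomposable bimodules in \cite{He:06,He:08}, and uses
an extension of $\ZZ_p$, the Krull--Schmidt theorem and Green's
indecomposability theorem. General units are then reached by two inductions,
on the number of primes in the order of $w$ and on $|G|$. Hertweck later
proved $p$-adic conjugacy for the units that are trivial modulo any normal
$p$-subgroup; see \cite{Ma:17}. For applications of the theorem, see
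\cite{BaKiSe:20}.

The proof given here needs none of these steps, and treats units of all orders
together. It shares with the original only Thompson's theorem, Weiss's theorem
on permutation lattices, and textbook facts on lattices, all recalled below.
In \S\,\ref{sec:sum} we read off from a permutation basis of $\ZZ_pG$ certain
sublattices $W_x$ for a $p'$-group. In \S\,\ref{sec:proof} a single eigenvalue
estimate determines the character of $W_x$. It follows that $W_x$ has a
generator which intertwines $w$ with a group element, and this generator is
seen to be a unit.

Several of the ideas have earlier sources. The character decomposition in
Lemma~\ref{lem:dec}(b), and the expansion in Claim~\ref{cla1} to which it
leads, go back to Cliff and Weiss \cite[Theorem~3.3 and \S\,4]{ClWe:00}.
Margolis and del R\'{\i}o \cite[\S\,3]{MaRi:18} expressed them in terms of
partial augmentations, using Hertweck's later theorem; see also
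\cite[\S\,5]{EiMa:18}. The spaces $\overline{T_x}$ below are an elementary
substitute for Brauer quotients \cite{Br:85}. Passing to a quotient in which
the relevant elements are central, and arguing there in the manner of Berman
and Higman, is Hertweck's idea \cite[\S\,4]{He:12}. Our contribution is to make
this passage once, on a single character, and to obtain the conjugating unit
directly from the decomposition. No result of the papers named in this
paragraph is assumed.

\section{Generalities about bimodules and local conjugacy}\label{sec:gen}

Let $G$ be a finite group, $C=\lara{c}$ a finite cyclic group, and $R$ one of
the rings $\ZZ$, $\ZZt$, $\ZZ_p$. For a unit $v$ of $RG$ with $v^{|C|}=1$, let
${}_G(RG)_v$ denote $RG$ with the action $m\cdot(g,c^i)=g^{-1}mv^i$ of
$G\times C$. Any isomorphism between two such lattices is right multiplication
by a unit, and this unit conjugates the one torsion unit to the other.
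Computing traces on the basis $G$, one finds that the character of
${}_G(RG)_v$ is
\begin{equation}\label{eq:char}
(g,c^i)\longmapsto |\cen{G}{g}|\,\paug{g}{v^i}.
\end{equation}
Here $\paug{g}{m}$ is the partial augmentation, the sum of the coefficients of
$m$ over the conjugacy class of $g$. For $R=\ZZt$, the values
\eqref{eq:char} are rational algebraic integers, and so
\begin{equation}\label{eq:int}
\paug{g}{v}\in\ZZt\cap\ZZ[1/|G|]=\ZZ .
\end{equation}

For a finite group $H$ and $h\in H$ with $h^{|C|}=1$, we write $\pi^H_h$ for
the character of ${}_H(\ZZ H)_h$. It is a transitive permutation character of
$H\times C$ of degree $|H|$, and
\begin{equation}\label{eq:pi}
\pi^H_h(g,c)=
\begin{cases}
|\cen{H}{h}| & \text{if $g$ is conjugate to $h$ in $H$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

We shall quote the following results.
\begin{itemize}
\item[(W)] (Weiss \cite[Theorem~2]{Wei:88}.) Let $N$ be a normal subgroup of a
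finite $p$-group $P$, and let $M$ be a $\ZZ_pP$-lattice. If $M$ is free over
$\ZZ_pN$ and the fixed points $M^N$ form a permutation lattice for $P/N$, then
$M$ has a $\ZZ_p$-basis permuted by $P$.
\item[(P)] Let $A$ be a finite group. Projective $\ZZ_pA$-lattices with the
same character are isomorphic \cite[(18.16)]{CuRe:81}. If $p\nmid|A|$, then
every $\ZZ_pA$-lattice is projective, and every finite $\FF_pA$-module is the
reduction modulo $p$ of such a lattice \cite[\S\,15.5]{Se:77}.
\item[(R)] If $N$ is a normal $p$-subgroup of $G$, then the kernel of
$\ZZ_pG\to\FF_p[G/N]$ lies in the radical of $\ZZ_pG$ \cite[\S\,5]{CuRe:81}.
\end{itemize}

The next two lemmas are standard, and we include their proofs. We write $w_p$
for the $p$-part of a torsion unit $w$, and $K_p$ for the Sylow $p$-subgroup
of a nilpotent group $K$.

\begin{lemma}\label{lem:part}
Let $K$ be a nilpotent normal subgroup of $G$, and let $w$ be a torsion unit
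of $\ZZt G$ with image $1$ in $\ZZt[G/K]$. Then $w_p$ has image $1$ in
$\ZZt[G/K_p]$ for every prime $p$. In particular, every prime divisor of the
order of $w$ divides $|K|$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $w_p$. Suppose that $w_p$ has image $1$ modulo
$M\times K_q$, where $q\neq p$ divides $|K|$ and $M$ is a product of other
Sylow subgroups of $K$. Let $v$ be the image of $w_p$ in $\ZZ_q[G/M]$. By (R),
the sum $1+v+\dots+v^{n-1}$ is congruent to $n$ modulo the radical, and so is
a unit. It is annihilated by $v-1$, whence $v=1$. Starting from $K$, we can
thus discard all the $K_q$ with $q\neq p$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $w\neq1$ be a torsion unit of $\ZZt G$. Suppose that each prime divisor
$p$ of its order divides $|G|$, and that for each such $p$ the unit $w$ is
conjugate in $\ZZ_pG$ to some $k^{(p)}\in G$. Then $w$ is conjugate in
$\ZZt G$ to each $k^{(p)}$.
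\end{lemma}

\begin{proof}
Let $k$ be one of the $k^{(p)}$, and let $q$ be a prime divisor of $|G|$. We
show first that $w$ and $k$ are conjugate in $\ZZ_qG$. Take $C=\lara{w}$. If
$q$ divides $|C|$, then $k^{(q)}$ and $k$ have the same partial augmentations,
namely those of $w$, and so are conjugate in $G$. If not, then
${}_G(\ZZ_qG)_w$ and ${}_G(\ZZ_qG)_k$ are projective, being free over a
subgroup of index prime to $q$. Their characters agree by \eqref{eq:char}, so
they are isomorphic by (P).

Now let $S=\{m\in\ZZt G\mid km=mw\}$. By flatness, $\ZZ_q\otimes S$ is the set
of solutions of the same equation in $\ZZ_qG$, so it contains a unit $\mu_q$.
By the Chinese remainder theorem, some $m\in S$ is congruent to $\mu_q$ modulo
$q$ for every prime divisor $q$ of $|G|$. Multiplication by $m$ on $\ZZt G$
then has determinant invertible in $\ZZt$, and so $m$ is a unit.
\end{proof}

\section{Summands of the bimodule at one prime}\label{sec:sum}

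Let $K$ and $w$ be as in Lemma~\ref{lem:part}. Put $C=\lara{w}$, and let
$\chi$ be the character of ${}_G(\ZZt G)_w$. Fix a prime divisor $p$ of $|K|$,
and write
\[ K=N\times L,\quad N=K_p,\qquad w=uy,\quad u=w_p. \]
Thus $K\times C$ is the direct product of the $p$-group $N\times\lara{u}$ and
the $p'$-group $A=L\times\lara{y}$. In the notation $\pi^N_x$, the cyclic group
is $\lara{u}$ with generator $u$. For $L$ and its quotients it is $\lara{y}$
with generator $y$.

Put $\Lambda=\ZZ_pG$, and let bars denote images in
$\overline{\Lambda}=\FF_p[G/N]$. For $x\in N$ set
\[ T_x=\{m\in\Lambda\mid xm=mu\}. \]
As $L$ commutes with $x$ and $y$ commutes with $u$, this is an $A$-sublattice
of ${}_G\Lambda_w$. Also
\begin{equation}\label{eq:conj}
gT_x=T_{gxg^{-1}}\quad\text{for all } g\in G.
\end{equation}

\begin{lemma}\label{lem:dec}
There is a conjugacy class of $G$, contained in $N$, with the following
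properties. Let $X_p$ be a set of representatives for the $N$-classes in it.
The elements of $X_p$ have order dividing that of $u$, and are non-trivial if
$u\neq1$. For $x\in X_p$ there are $A$-sublattices $W_x$ of $T_x$, with
characters $\psi_x$, such that
\begin{itemize}
\item[(a)] $\overline{W_x}=\overline{T_x}$ and
$\overline{\Lambda}=\bigoplus_{x\in X_p}\overline{T_x}$;
\item[(b)] $\chi|_{K\times C}=\sum_{x\in X_p}\pi^N_x\otimes\psi_x$;
\item[(c)] $\psi_x(1)=|\cen{G}{x}:\cen{N}{x}|$.
\end{itemize}
\end{lemma}

\begin{proof}
The lattice $\Lambda$ is free over $\ZZ_pN$. Its $N$-fixed points are the
multiples of the sum of the elements of $N$, and $u$ acts trivially on them by
Lemma~\ref{lem:part}. So by (W), $\Lambda$ has a basis permuted by
$N\times\lara{u}$. The non-trivial elements of $N$ have trace $0$ on $\Lambda$,
so $N$ permutes this basis freely. Let $b_1,\dots,b_r$ represent the
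$N$-orbits. These elements form a basis of $\Lambda$ over $\ZZ_pN$, and their
images form a basis of $\overline{\Lambda}$. Since $\bar u=1$, each orbit
$Nb_i$ is stable under $u$. Thus
\[ b_iu=x_ib_i\quad\text{with } x_i\in N. \]
The order of $x_i$ divides that of $u$, and if all $x_i$ are $1$ then $u=1$.
Let $X_p$ be a set of representatives for the $N$-classes that contain some
$x_i$. We shall see at the end that these classes make up one $G$-class.

The lattice $T_x$ consists of the fixed points of $(x,u)$, and so is spanned by
the orbit sums of this $p$-element on the basis. It acts on $Nb_i$ by
$tb_i\mapsto x^{-1}tx_ib_i$. The sum over an orbit of length $\ell$ in $Nb_i$
has image $\ell\bar b_i$, which is zero unless $\ell=1$. An orbit of length $1$
exists in $Nb_i$ precisely when $x_i$ is conjugate to $x$ in $N$. Hence
$\overline{T_x}$ is spanned by the $\bar b_i$ with $x_i$ conjugate to $x$ in
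$N$. This gives $\overline{\Lambda}=\bigoplus_{x\in X_p}\overline{T_x}$, with
non-zero summands.

By (P), the $\FF_pA$-module $\overline{T_x}$ is the reduction of a projective
$\ZZ_pA$-lattice. Lift the reduction map through the surjection
$T_x\to\overline{T_x}$, and let $W_x\subseteq T_x$ be the image of the lift.
Then (a) holds, and $W_x$ has rank at most $\dim\overline{T_x}$. By Nakayama's
lemma over the local ring $\ZZ_pN$, the lattices $tW_x$ with $t\in N$ and
$x\in X_p$ span $\Lambda$. Their ranks add up to at most
$|N|\dim\overline{\Lambda}=|G|$, so
\[ \Lambda=\bigoplus_{x\in X_p}\;\bigoplus_{t\in N}tW_x. \]
For $n,t\in N$, $a\in L$ and $m\in W_x$ we have
\[ (na)^{-1}(tm)u^iy^j=(n^{-1}tx^i)(a^{-1}my^j). \]
Taking traces gives (b).

Finally, evaluate (b) at $(x,u)$ for $x\in N$, using \eqref{eq:char} and
\eqref{eq:pi}. We get $\paug{x}{u}=0$ if $x$ is not $N$-conjugate to an element
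of $X_p$, and
\[ |\cen{G}{x}|\,\paug{x}{u}=|\cen{N}{x}|\,\psi_x(1)>0
\quad\text{if } x\in X_p. \]
By \eqref{eq:int}, the $\paug{x}{u}$ are therefore non-negative integers. Their
sum over the $G$-classes in $N$ is $1$, since $u$ has image $1$ in
$\ZZt[G/N]$. So $\paug{x}{u}$ is $1$ on one $G$-class and $0$ on the others.
This class is the union of the $N$-classes represented by $X_p$, and (c)
follows.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Now let $G$, $K$ and $w$ be as in the theorem. Then $K$ is nilpotent, and
\begin{equation}\label{eq:frob}
\cen{G}{k}\leq K\quad\text{for all } k\in K,\ k\neq1.
\end{equation}
We may assume that $w\neq1$. Let $p$ be a prime divisor of the order of $w$. By
Lemmas~\ref{lem:part} and~\ref{lem:loc}, it is enough to show that $w$ is
conjugate in $\ZZ_pG$ to an element of $K$.

Keep the notation of \S\,\ref{sec:sum}, and fix $x\in X_p$. Note that
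$x\neq1$. In what follows, $q$ runs over the prime divisors of $|L|$.
Lemma~\ref{lem:dec} provides a set $X_q\subseteq K_q$ for each $q$. Let $Y$ be
the set of products $\prod_q a_q$ with $a_q\in X_q$. Its elements are pairwise
non-conjugate in $L$.

\begin{claim}\label{cla1}
We have $\psi_x=\sum_{a\in Y}f_a\pi^L_a$, where the $f_a$ are integers with
sum $1$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:dec}(b) and \eqref{eq:pi},
\begin{equation}\label{eq:psi}
|\cen{N}{x}|\,\psi_x(b,y^j)=\chi(xb,uy^j)\quad\text{for all } b\in L
\text{ and } j\in\ZZ.
\end{equation}
The space of class functions on $A=\prod_q(K_q\times\lara{w_q})$ is
$\bigotimes_qV_q$, where $V_q$ is the space of class functions on
$K_q\times\lara{w_q}$. Let $S_q\subseteq V_q$ be the span of the
$\pi^{K_q}_z$ with $z\in X_q$. By \eqref{eq:psi} and Lemma~\ref{lem:dec}(b) for
the prime $q$, we have
$\psi_x\in S_q\otimes\bigotimes_{q'\neq q}V_{q'}$ for every $q$. The
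intersection of these subspaces is $\bigotimes_qS_q$, as one sees by extending
a basis of each $S_q$ to a basis of $V_q$. Since
$\bigotimes_q\pi^{K_q}_{a_q}=\pi^L_a$ for $a=\prod_qa_q$, we obtain the stated
expansion, with complex coefficients $f_a$.

For $a\in Y$, equations \eqref{eq:pi}, \eqref{eq:psi} and \eqref{eq:char} give
\[ |\cen{N}{x}|\,|\cen{L}{a}|\,f_a=\chi(xa,w)=|\cen{G}{xa}|\,\paug{xa}{w}. \]
By \eqref{eq:frob}, $\cen{G}{xa}=\cen{N}{x}\times\cen{L}{a}$, so
$f_a=\paug{xa}{w}$, which is an integer by \eqref{eq:int}. Likewise
$\cen{G}{x}=\cen{N}{x}\times L$, so $\psi_x(1)=|L|$ by
Lemma~\ref{lem:dec}(c). Comparing degrees gives $\sum_af_a=1$.
\end{proof}

\begin{claim}\label{cla2}
We have $\psi_x=\pi^L_a$ for some $a\in Y$.
\end{claim}

\begin{proof}
If $X_q=\{1\}$, put $D_q=1$. Otherwise, let $D_q$ be the largest term of the
upper central series of $K_q$ that is disjoint from $X_q$. The terms of this
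series are normal in $G$, and $X_q$ lies in one $G$-class. So $X_q$ is
contained in the next term, and its image in $K_q/D_q$ is central.

Distinct elements of $X_q$ have distinct images. Indeed, two such elements can
be written as $z$ and $z^g$ with $g\in G\setminus K$. By \eqref{eq:frob},
$\cen{K}{g}=1$, so the map $t\mapsto t^{-1}t^g$ is injective on $K_q$. It sends
$D_q$ into itself, hence onto itself. As $z\notin D_q$, it follows that
$z^{-1}z^g\notin D_q$.

Thus, for $D=\prod_qD_q$, the cosets $aD$ with $a\in Y$ are distinct central
elements of $L/D$. Put $d=|L:D|$, and let $\theta$ be the character of
$(L/D)\times\lara{y}$ on the $D$-fixed points of $W_x$. On characters, passage
to $D$-fixed points is averaging over the cosets of $D$. This operation is
linear, and it takes $\pi^L_a$ to $\pi^{L/D}_{aD}$, because the coset sums form
a basis of the $D$-fixed points of $\ZZ L$. So
\[ \theta=\sum_{a\in Y}f_a\pi^{L/D}_{aD}. \]
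By Claim~\ref{cla1}, $\theta$ has degree $d$ and contains the trivial character
once. Hence each value of $\theta$ is a sum of $d$ roots of unity, one of which
is $1$. Using \eqref{eq:pi}, we find
\[ f_ad=\theta(aD,y)\geq 1-(d-1)>-d\quad\text{for all } a\in Y. \]
So the integers $f_a$ are non-negative. Their sum is $1$, and the claim
follows.
\end{proof}

We can now write down the conjugating unit. Since $A$ is a $p'$-group,
Claim~\ref{cla2} and (P) give an isomorphism $W_x\cong{}_L(\ZZ_pL)_a$. Let
$m\in W_x$ correspond to $1$. Then $W_x=(\ZZ_pL)m$ and $my=am$. As $m\in T_x$,
\[ mw=muy=xmy=(xa)m. \]
The left ideal $\Lambda m$ contains $W_x$, so its image in
$\overline{\Lambda}$ contains $\overline{W_x}=\overline{T_x}$. By
\eqref{eq:conj}, this image contains $\overline{T_{x'}}$ for every
$G$-conjugate $x'$ of $x$. It is therefore all of $\overline{\Lambda}$, by
Lemma~\ref{lem:dec}(a). Now (R) and Nakayama's lemma give $\Lambda m=\Lambda$.
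Thus $m$ is a unit of $\ZZ_pG$ with $mwm^{-1}=xa\in K$, which completes the
proof of the theorem. \qed

\medskip

Only the nilpotency of $K$ and condition \eqref{eq:frob} were used. The
argument therefore applies also when $G=K$, and then recovers the case of
cyclic subgroups in Weiss's theorem on nilpotent groups \cite{Wei:91}.

\end{document}
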